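\documentclass[a4paper,10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,a4wide}

\newtheorem{Thm}{Theorem}[section]
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Lemma}[Thm]{Lemma}
\newtheorem{Cor}[Thm]{Corollary}
\theoremstyle{definition}
\newtheorem{Def}[Thm]{Definition}
\newtheorem{Ex}[Thm]{Example}
\newtheorem{Qu}[Thm]{Question}
\renewcommand{\theenumi}{\roman{enumi}}
\newcommand{\mc}{\mathcal}
\newcommand{\C}{\mathbb C}
\newcommand{\eps}{\varepsilon}
\newcommand{\ip}[1]{\langle #1\rangle}
\DeclareMathOperator{\gap}{gap}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\dist}{dist}

\title[Local limits and coarse geometry of rewired approximations]{Local limits of graphs and coarse geometry of rewired sofic approximations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine which sequences of finite graphs of bounded degree acquire property A, an asymptotic coarse embedding into Hilbert space, or geometric property (T) after a negligible rewiring. In each case the answer depends only on the Benjamini--Schramm limits of the sequence. For the last two properties it is quantitatively sharp: we identify the attainable compression functions and the largest attainable spectral gap. For sofic approximations this gives a sharp converse to a theorem of Alekseev and Finn-Sell. Along the way, we compute the spectral gap of the Laplacian in the maximal uniform Roe algebra, and deduce that a convergent sequence of connected expanders has geometric property (T) if and only if its limit has measured property (T).
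\end{abstract}

\maketitle

\section{Introduction}

A finite model of an infinite object can be examined in two ways. One may sample it at a random point, which leads to Benjamini--Schramm limits and to measured group theory. One may also ask for estimates valid at every point, which leads to coarse geometry. For the box spaces of a residually finite group these approaches fit together well: property A, asymptotic coarse embeddability and geometric property (T) of a box space characterise amenability, a-T-menability and property (T) of the group \cite{Roe,Willett,WY}.

Alekseev and Finn-Sell extended one half of this dictionary to sofic groups. Their main theorem \cite[Theorem 1.1]{AFS} says that if a sofic approximation of $\Gamma$ has property A, embeds asymptotically into Hilbert space, or has boundary geometric property (T), then $\Gamma$ is amenable, a-T-menable, or Kazhdan, respectively. They asked how far the converse holds. It cannot hold literally, because any graph can be hidden in a negligible part of a sofic approximation. One should therefore allow a \emph{rewiring}, that is, a change of $o(|X_n|)$ vertices and edges in the $n$-th graph $X_n$. The following is known.
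\begin{itemize}
\item Sofic approximations of amenable groups have property A after removal of a negligible set (Kaiser \cite{Kaiser}).
\item Sofic approximations of a-T-menable groups embed asymptotically after removal of a negligible set, \emph{provided that the remainder keeps the old metric} (Alekseev--Biz \cite{AB}). This produces a sequence of metric subspaces, rather than an embeddable sequence of graphs.
\item Sofic approximations of Kazhdan groups can be rewired to unions of expanders (Kun \cite{Kun}), and even to have geometric property (T) (Alekseev--Drigalla \cite{AD}). The latter result covers all graph sequences satisfying a \emph{topological} hypothesis: a spectral gap in the maximal $C^*$-algebra of the coarse groupoid reduced to a core of the boundary.
\end{itemize}

Here we solve the rewiring problem for arbitrary graph sequences, in terms of \emph{measured} properties of their limits and with optimal bounds. Let $\mc L(\mc X)$ be the set of Benjamini--Schramm limit points of a sequence $\mc X$. Each limit $\nu$ defines a measured groupoid, and $\kappa(\nu)$ denotes the spectral gap of the Laplacian over all its representations. The number $\kappa^*(\mc X)$ is the infimum of $\kappa$ over the closure of the set of invariant probability measures dominated by a multiple of a limit point. If $\mc X$ converges to an ergodic limit $\nu$, it is just $\kappa(\nu)$. Finally, $\gap$ and $\gap_\partial$ denote the spectral gap of the Laplacian in the maximal uniform Roe algebra and in its boundary quotient. Precise definitions are in Sections \ref{sect:prelim} and \ref{sect:limit}.

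\begin{Thm}\label{thm:intro}
Let $\mc X$ be a sequence of finite graphs of bounded degree. Then:
\begin{enumerate}
\item Some rewiring of $\mc X$ has property A if and only if $\mc L(\mc X)$ is uniformly amenable. It suffices to delete vertices (Theorem \ref{thm:A}).
\item Some rewiring of $\mc X$, with its own graph metric, embeds asymptotically into Hilbert space with compression $\rho$ if and only if $\mc L(\mc X)$ has compression $\rho$. It suffices to subdivide edges (Theorem \ref{thm:H}).
\item The maximum of $\gap_\partial$ over all rewirings of $\mc X$ exists and equals $\kappa^*(\mc X)$. Some rewiring has geometric property (T) if and only if $\kappa^*(\mc X)>0$ (Theorem \ref{thm:T}).
\end{enumerate}
\end{Thm}

Part (i) is close to results of \cite{Kaiser,AB,Elek} and is included to complete the picture. The substance lies in (ii) and (iii). The latter rests on a formula that involves no rewiring. We write $\lambda_1$ for the least non-zero Laplace eigenvalue of a finite graph.

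\begin{Thm}[Theorem \ref{thm:gap} and Corollary \ref{cor:measuredT}]\label{thm:intro-gap}
If the graphs $X_n$ are connected, then their union $X$ satisfies
\[
\gap(X)=\min\Bigl\{\inf_n\lambda_1(X_n),\ \inf_{\nu\in\mc L(\mc X)}\kappa(\nu)\Bigr\}.
\]
If moreover the $X_n$ converge, then $X$ has geometric property (T) if and only if it is an expander and its limit has measured property (T).
\end{Thm}

Winkel \cite{Winkel} proved that geometric property (T) survives small changes which preserve expansion, and Alekseev and Drigalla \cite{AD} deduced it for connected expanders from their topological hypothesis. Theorem \ref{thm:intro-gap} needs only the local statistics of the graphs. It is a counterpart for general graphs of the criterion of Mimura, Ozawa, Sako and Suzuki for sequences of Cayley graphs \cite{MOSS}. For groups we obtain the following.

\begin{Cor}\label{cor:intro}
Let $\mc X$ be a sofic approximation of $\Gamma=\ip{S}$, and let $\kappa(\Gamma,S)$ be the spectral gap of $\sum_{s\in S}(1-s)^*(1-s)$ in $C^*_{\max}(\Gamma)$.
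\begin{enumerate}
\item $\Gamma$ is a-T-menable if and only if a negligible subdivision turns $\mc X$ into an asymptotically embeddable sofic approximation. The attainable compression functions are exactly those of the affine isometric actions of $\Gamma$ on Hilbert spaces.
\item If $\Gamma$ has property (T), then some rewiring has geometric property (T), has $\gap_\partial=\kappa(\Gamma,S)$, and consists of components with $\lambda_1\geqslant\kappa(\Gamma,S)-o(1)$. No rewiring has a larger $\gap_\partial$.
\end{enumerate}
\end{Cor}

Section \ref{sect:prelim} fixes the coarse geometric notions. Section \ref{sect:limit} introduces the limit groupoid and proves that our conditions are necessary. Section \ref{sect:main} constructs the rewirings and proves the gap formula. The last section lists what remains open.

\section{Preliminaries}\label{sect:prelim}

\subsection{Spaces of graphs}
Fix a finite set $S$ and put $D=2|S|$. A \emph{labelled graph} has oriented edges labelled by $S$, with at most one incoming and one outgoing edge of each label at each vertex. Loops and multiple edges are allowed. Every graph of bounded degree can be labelled in this way, with $|S|$ depending only on the degree bound. Each label defines a partial bijection $x\mapsto xs$, so words in $S^{\pm1}$ act partially on the vertices. We write $N_R(x)$ for the closed $R$-ball about $x$, and $m_R=m_R(D)$ for a bound on its size.

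A \emph{graph sequence} $\mc X=\{X_n\}$ consists of non-empty finite labelled graphs, and $X=\bigsqcup X_n$ is its \emph{space of graphs}. As in \cite{AD}, the graphs may be disconnected, and different components are at infinite distance. For connected graphs, the finite but diverging distances used in \cite{AFS} lead to the same properties. \emph{Kernels} are functions on pairs of vertices at finite distance. Subsets $B_n\subset X_n$ are \emph{negligible} if $|B_n|/|X_n|\to0$.

\begin{Def}
A \emph{rewiring} of $\mc X$ is a sequence of graphs $X'_n$ of bounded degree obtained from $X_n$ by deleting and adding $o(|X_n|)$ vertices and edges.
\end{Def}

This is essentially the approximate isomorphism of \cite{Winkel,AD}. Surviving edges keep their labels, and we enlarge $S$ to label new edges if necessary.

\subsection{The three coarse properties}
An \emph{$(\eps,R)$-Reiter function} on a graph assigns to each vertex $x$ a probability measure $\eta_x$ on $N_R(x)$, with $\|\eta_x-\eta_y\|_1\leqslant\eps$ for adjacent $x,y$. The space $X$ has \emph{property A} if for each $\eps>0$ it has such a function for some $R$.

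A symmetric kernel $K$ vanishing on the diagonal is \emph{conditionally negative definite} (c.n.d.) on a set if $\sum a_xa_yK(x,y)\leqslant0$ for all finitely supported real functions $a$ on that set with $\sum a_x=0$. Equivalently, $K(x,y)=\|F(x)-F(y)\|^2$ there, for a map $F$ into a Hilbert space. A \emph{compression function} is an unbounded, non-decreasing, concave function $\rho$ on $[0,\infty)$ with $\rho(0)=0$ and $\rho(1)=1$. It satisfies $\rho(at)\leqslant a\rho(t)$ and $\rho(a)\leqslant a$ for $a\geqslant1$.

\begin{Def}
$\mc X$ \emph{embeds asymptotically with compression $\rho$} if there are constants $0<c\leqslant1\leqslant C$, numbers $R_n\to\infty$, and symmetric kernels $K_n$ on $X_n$ which are c.n.d.\ on all sets of diameter at most $R_n$ and satisfy
\begin{equation}\label{eq:control}
c\,\rho(d(x,y))^2\leqslant K_n(x,y)\leqslant C\,d(x,y)^2.
\end{equation}
\end{Def}

Asymptotic coarse embeddability \cite{Willett} is the existence of such kernels for some $\rho$. Indeed, given kernels with arbitrary control functions, add $1$ off the diagonal and use the value $d^2$ at distances exceeding $R_n$. The upper bound then follows from the triangle inequality, and the lower control function dominates a multiple of some $\rho^2$.

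Let $\C[X]$ be the $*$-algebra of bounded matrices of finite propagation on $X$. It contains the Laplacian, defined by $\ip{\Delta f,f}=\sum_{xy}|f(x)-f(y)|^2$, where the sum is over edges. In every representation $0\leqslant\Delta\leqslant2D$. Let $\Spec_{\max}$ be the spectrum of $\Delta$ in the maximal completion. Let $\Spec_\partial$ be its spectrum in the completion over \emph{boundary representations}, namely those that vanish on finitely supported matrices. With $\inf\varnothing=\infty$, put
\[
\gap(X)=\inf(\Spec_{\max}\setminus\{0\}),\qquad \gap_\partial(X)=\inf(\Spec_\partial\setminus\{0\}).
\]
Clearly $\gap(X)\leqslant\gap_\partial(X)$. \emph{Geometric property (T)} means $\gap(X)>0$ \cite{WY}, and its boundary version means $\gap_\partial(X)>0$.

\subsection{The coarse groupoid}
Let $E_R$ be the set of pairs at distance at most $R$. The coarse groupoid $G(X)=\bigcup_R\beta E_R$ is \'etale with base $\beta X$, and $C_c(G(X))=\C[X]$ \cite{STY,Roe}. Each non-principal ultrafilter $\omega$ on $\mathbb N$ gives an invariant Radon probability measure $\mu_\omega$ on the boundary $\partial\beta X$, determined by
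\[
\mu_\omega(\overline A)=\lim_\omega|A\cap X_n|/|X_n|,\qquad A\subset X.
\]

\section{The limit groupoid}\label{sect:limit}

Let $\Omega$ be the compact metrisable space of isomorphism classes $[G,o]$ of connected rooted labelled graphs. Such graphs have no non-trivial root-preserving automorphisms. Hence the classes $[G,x,y]$ of doubly rooted graphs form a groupoid $\mc G$ over $\Omega$, with $[G,x,y][G,y,z]=[G,x,z]$. It is \'etale, Hausdorff and second countable, and is covered by the compact open bisections $\{[G,x,xu]\}$, where $u$ is a word. A function on $\mc G$ defines a kernel on every labelled graph. In particular we have a $*$-homomorphism $C_c(\mc G)\to\C[X]$, and $\Delta$ comes from an element of $C_c(\mc G)$, denoted by the same letter.

The assignment $(x,y)\mapsto[X,x,y]$, in which $X$ is replaced by the relevant component, extends to a continuous homomorphism $\tau\colon G(X)\to\mc G$. It is bijective on range fibres: two words define the same arrow at $z\in\beta X$ exactly when they agree on a set in the ultrafilter $z$, that is, when they agree at the root of $\tau(z)$.

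A finite graph $Y$ with a uniformly random root gives an invariant probability measure $\nu_Y$ on $\Omega$. The set $\mc L(\mc X)$ consists of the weak$^*$ limit points of $\nu_{X_n}$. These are the measures $\tau_*\mu_\omega$, and they are labelled unimodular random graphs \cite{AL}. Rewiring changes the $R$-balls at a negligible set of vertices only, so it does not change $\mc L(\mc X)$.

\begin{Def}
A set $\mc L$ of invariant probability measures on $\Omega$
\begin{enumerate}
\item is \emph{uniformly amenable} if for every $\eps>0$ there is $R$ such that, for each $\nu\in\mc L$, some Borel function on $\mc G$ defines an $(\eps,R)$-Reiter function on $\nu$-almost every graph (compare \cite{Elek});
\item \emph{has compression $\rho$} if there are $c,C$ such that, for each $\nu\in\mc L$, some Borel function on $\mc G$ defines a c.n.d.\ kernel satisfying \eqref{eq:control} on $\nu$-almost every graph.
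\end{enumerate}
\end{Def}

A representation of $C_c(\mc G)$ is \emph{$\nu$-normal} if the spectral measure of its restriction to $C(\Omega)$ vanishes on $\nu$-null sets. By Renault's disintegration theorem \cite{Renault}, the separable $\nu$-normal representations are those on $L^2$-sections of measurable unitary representations of $(\mc G,\nu)$, where zero fibres are allowed.

\begin{Def}
Let $\Spec_\nu$ be the union of the spectra of $\Delta$ in all $\nu$-normal representations, and put $\kappa(\nu)=\inf(\Spec_\nu\setminus\{0\})$. Let $\mc K(\mc X)$ be the closure of the set of invariant probability measures $\nu'$ with $\nu'\leqslant a\nu$ for some $a<\infty$ and $\nu\in\mc L(\mc X)$. We put
\[
\kappa^*(\mc X)=\inf\{\kappa(\nu')\mid\nu'\in\mc K(\mc X)\}.
\]
\end{Def}

If $\mc X$ converges to an ergodic measure $\nu$, then $\mc K(\mc X)=\{\nu\}$.

\begin{Ex}\label{ex:sofic}
A sofic approximation of $\Gamma=\ip S$ is a graph sequence converging to the point mass $\nu$ at the labelled Cayley graph. The isotropy group of $\mc G$ at this point is $\Gamma$. Thus uniform amenability is Reiter's condition for $\Gamma$. Compression $\rho$ means that some $1$-cocycle $b$ of a unitary representation satisfies $\|b(g)\|^2\geqslant c\rho(|g|)^2$, and this holds for some $\rho$ exactly when $\Gamma$ is a-T-menable. Finally $\kappa^*(\mc X)=\kappa(\Gamma,S)$, which is positive exactly when $\Gamma$ has property (T) \cite{Valette}.
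\end{Ex}

The necessity of our conditions follows by averaging over an invariant measure, in the spirit of \cite{AFS}.

\begin{Prop}\label{prop:necessary}
Let $\mc X'$ be a rewiring of $\mc X$.
\begin{enumerate}
\item If $X'$ has property A, then $\mc L(\mc X)$ is uniformly amenable.
\item If $\mc X'$ embeds asymptotically with compression $\rho$, then $\mc L(\mc X)$ has compression $\rho$.
\item $\gap_\partial(X')\leqslant\kappa^*(\mc X)$.
\end{enumerate}
\end{Prop}
\begin{proof}
We may assume $\mc X'=\mc X$. Fix $\nu=\tau_*\mu_\omega$, and let $\vec\nu$ be the measure on $\mc G$ obtained by integrating the counting measures of the range fibres against $\nu$. Let $k$ be a real kernel on $X$ which is bounded on each $E_R$. Along $\omega$, the measures
\[
\frac1{|X_n|}\sum_{x,y\in X_n}k(x,y)\,\delta_{[X_n,x,y]}
\]
converge on compact open sets to a measure with a locally bounded Borel density $\bar k$ with respect to $\vec\nu$. If the words $u,v$ are defined on a clopen set $U\subset\Omega$, invariance of $\nu$ gives
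\[
\int_U\bar k([G,ou,ov])\,d\nu([G,o])=\lim_\omega\frac1{|X_n|}\sum_{x\in X_n\cap\tau^{-1}(U)}k(xu,xv).
\]
Apply this to all clopen subsets of $U$. It shows that any inequality $\sum_ia_ik(xu_i,xv_i)\leqslant a$ which holds on $X_n\cap\tau^{-1}(U)$ for all large $n$ also holds for $\bar k$ almost everywhere on $U$. The Reiter conditions for $k(x,y)=\eta_x(y)$ are given by countably many such inequalities, the $\ell^1$-norm being a maximum over choices of signs. So are symmetry, conditional negative definiteness and \eqref{eq:control}. This proves (i) and (ii).

For (iii), an invariant measure $\nu'\leqslant a\nu$ has an invariant density $f$, so it is the image under $\tau$ of the invariant measure $(f\circ\tau)\mu_\omega$. The invariant probability measures on $\partial\beta X$ form a compact set. Hence every $\nu'\in\mc K(\mc X)$ equals $\tau_*\mu$ for one of them. Given a measurable unitary representation $L$ of $(\mc G,\nu')$, pull it back along $\tau$. The formula
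\[
(T\xi)(z)=\sum_{r(g)=z}T(g)L(\tau g)\xi(s(g))
\]
defines a boundary representation of $\C[X]$ on the $L^2(\mu)$-sections of the pulled back bundle. As $\tau$ is bijective on range fibres, the isometry $\xi\mapsto\xi\circ\tau$ intertwines the two Laplacians. Therefore $\Spec_{\nu'}\subset\Spec_\partial$.
\end{proof}

\section{From analytic properties of the limit to the graphs}\label{sect:main}

To prove a statement about $X_n$ for all large $n$, it is enough to prove it eventually along every convergent subsequence. We use this without further comment. We also ignore finitely many terms of a sequence when constructing a rewiring.

\subsection{Amenability}

\begin{Thm}\label{thm:A}
If $\mc L(\mc X)$ is uniformly amenable, then deleting a negligible set of vertices gives a sequence with property A.
\end{Thm}
\begin{proof}
Fix $\eps$, the corresponding $R$, and $\delta>0$. Let $\nu$ be the limit of a subsequence and $\eta$ a Borel $(\eps,R)$-Reiter function for it. Approximating in measure, choose a locally constant assignment $\eta'$ of probability measures on $R$-balls such that, with probability greater than $1-\delta$, we have $\|\eta_x-\eta'_x\|_1\leqslant\eps$ for all $x\in N_1(o)$. The event that $\|\eta'_o-\eta'_y\|_1\leqslant3\eps$ for all neighbours $y$ of $o$ is clopen and has probability greater than $1-\delta$. It therefore occurs at all but $\delta|X_n|$ vertices for large $n$ in the subsequence.

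A diagonal argument now gives negligible sets $B_n$ with the following property. For every $\eps>0$ there is $R$ such that, for large $n$, there are probability measures $\eta_x$ on the balls $N_R(x)\subset X_n$ whose variation along edges of $X'_n=X_n\setminus B_n$ is at most $\eps$.

It remains to move the supports into $X'_n$. For each $z\in X_n$, choose a vertex in every component of the graph induced on $N_R(z)\setminus B_n$, and let $\phi_z(x)$ be the vertex chosen in the component of $x$. The measure $\eta'_x=\sum_z\eta_x(z)\delta_{\phi_z(x)}$ is supported within $X'_n$-distance $m_R$ of $x$. If $x,y$ are adjacent in $X'_n$ and $\eta_x(z)\eta_y(z)\neq0$, then $\phi_z(x)=\phi_z(y)$. Hence $\|\eta'_x-\eta'_y\|_1\leqslant\|\eta_x-\eta_y\|_1$. For the finitely many remaining $n$, use the uniform measures on components.
\end{proof}

\subsection{a-T-menability}
We first transfer the kernel to most of each finite graph.

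\begin{Lemma}\label{lem:transfer}
Suppose $\mc L(\mc X)$ has compression $\rho$ with constants $c,C$. For every $R\in\mathbb N$, every $\delta>0$ and all large $n$, there is a symmetric kernel on $X_n$ which satisfies \eqref{eq:control} with constants $c,C+1$, and is c.n.d.\ on $N_R(x)$ for all but at most $\delta|X_n|$ vertices $x$.
\end{Lemma}
\begin{proof}
Let $\nu$ be the limit of a subsequence and $\psi$ the corresponding Borel function. Approximate $\psi$ in measure on the compact set of arrows of length at most $2R$, then symmetrise and truncate. This gives a locally constant symmetric $\psi'$ satisfying \eqref{eq:control} such that, with probability greater than $1-\delta$, we have $|\psi'-\psi|\leqslant1/m_R$ on $N_R(o)\times N_R(o)$. Extend $\psi'$ by $Cd^2$ to longer arrows, and obtain $\psi''$ by adding $1$ off the units. On the above event, every $a$ supported in $N_R(o)$ with $\sum a_x=0$ satisfies
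\[
\sum a_xa_y\psi''(x,y)\leqslant\frac1{m_R}\Bigl(\sum|a_x|\Bigr)^2-\sum a_x^2\leqslant0.
\]
The event that $\psi''$ is c.n.d.\ on $N_R(o)$ is clopen. So the kernel defined by $\psi''$ on $X_n$ works for large $n$ in the subsequence.
\end{proof}

Deleting the exceptional vertices could increase distances in an uncontrolled way. Instead we stretch the graph gradually as we approach them, and stretch the embedding by the same factor. Near an exceptional vertex only a star is then visible.

\begin{Lemma}\label{lem:stretch}
Given $D,\rho,c,C$, there are constants $c',C'$ and numbers $M_R$, $R\geqslant1$, with the following property. Let $Y$ be a finite labelled graph and $B\subset Y$. Let $\psi$ be a symmetric kernel satisfying \eqref{eq:control} which is c.n.d.\ on $N_R(x)$ for every $x\notin B$. Then some subdivision $Y'$ with at most $M_R|B|$ new vertices carries a symmetric kernel $K$ which is c.n.d.\ on sets of diameter at most $R$, and satisfies \eqref{eq:control} with constants $c',C'$ for the graph metric $d'$ of $Y'$.
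\end{Lemma}
The point is that $c'$ and $C'$ do not depend on $R$.
\begin{proof}
\emph{Step 1: Gram vectors.} Put
\[
\Lambda=2C(D+1)+2,\qquad T=C^2R^4m_R,\qquad k(x,y)=T-\tfrac12\psi(x,y)+\Lambda\delta_{xy}.
\]
Call a set of vertices \emph{admissible} if $\ip{kv,v}\geqslant\|v\|^2$ for all real $v$ supported in it. Every ball $N_1(x)$ is admissible, since it has at most $D+1$ points and $0\leqslant\psi\leqslant4C$ on it. If $x\notin B$, then $N_R(x)$ is admissible as well. Indeed, let $v$ be supported there and put $\sigma=\sum_yv(y)$. Applying the c.n.d.\ condition to $v-\sigma\delta_x$ gives
\[
\ip{\psi v,v}\leqslant2\sigma\sum_yv(y)\psi(x,y)\leqslant2|\sigma|\sqrt T\,\|v\|\leqslant T\sigma^2+\|v\|^2.
\]
On an admissible set we can therefore write $k(x,y)=\ip{f_x,f_y}$. With $\theta=(T+\Lambda)^{-1/2}\leqslant1/R$, these vectors satisfy
\[
\|f_x\|=\theta^{-1},\qquad\|f_x-f_y\|^2=\psi(x,y)+2\Lambda\quad(x\neq y).
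\]

\emph{Step 2: the subdivision.} Define the $\theta$-Lipschitz weight
\[
w(x)=\max\{1,\,2R-\theta\,d(x,B)\}.
\]
Replace each non-loop edge $e=xy$ by a path of length $\ell_e=\lceil\max\{w(x),w(y)\}\rceil$ with the same label. Then $w(x)\leqslant\ell_e\leqslant3w(x)$ for either endpoint $x$. Only edges within distance $2R/\theta$ of $B$ change, and $\ell_e\leqslant2R$, which gives the bound $M_R|B|$.

If $p\in Y'$ lies on $e=xy$ at $i$ steps from $x$, put
\[
a_p=\Bigl(1-\frac i{\ell_e}\Bigr)w(x)\delta_x+\frac i{\ell_e}w(y)\delta_y,\qquad b_p=\min\{i,\ell_e-i\}\,\delta_e.
\]
Thus $a_x=w(x)\delta_x$ and $b_x=0$ at an original vertex. Define
\[
K(p,q)=\ip{k(a_p-a_q),a_p-a_q}+\|b_p-b_q\|^2\quad\text{if }d'(p,q)\leqslant R,
\]
and $K(p,q)=d'(p,q)^2$ otherwise. Only the first case needs estimates.

Fix $p$, and let $x$ be a nearest endpoint of its edge, with $x=p$ if $p$ is an original vertex. If $d'(p,q)\leqslant R$, then $a_q$ is supported in $N_R(x)$. If $x\in B$, it is even supported in $N_1(x)$, because all non-loop edges at $x$ have length $2R$. In both cases these supports lie in one admissible set. So on the $R$-ball about $p$ we can define
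\[
F(q)=\Bigl(\sum_za_q(z)f_z,\ b_q\Bigr),
\]
and $K(q,q')=\|F(q)-F(q')\|^2$ whenever $q,q'$ lie in this ball and $d'(q,q')\leqslant R$. Hence $K$ is c.n.d.\ on sets of diameter at most $R$.

\emph{Step 3: the upper bound.} One step along a subdivided edge $e=yz$ changes the first coordinate of $F$ by
\[
\frac{\|w(y)f_y-w(z)f_z\|}{\ell_e}\leqslant\frac{w(y)\|f_y-f_z\|+|w(y)-w(z)|\,\theta^{-1}}{\ell_e}\leqslant\sqrt{C+2\Lambda}+1,
\]
and the second by at most $1$. So $K\leqslant C_1^2d'^2$, where $C_1=\sqrt{C+2\Lambda}+2$.

\emph{Step 4: the lower bound.} Let $d'(p,q)\leqslant R$, and choose $y$ for $q$ as $x$ was chosen for $p$. Write $r=d(x,y)\leqslant R$ and $w=w(x)$. Since $\theta R\leqslant1$, all weights on $N_R(x)$ lie in $[w/2,2w]$. The edges meeting this ball thus have length at most $6w$, and
\begin{equation}\label{eq:distance}
d'(p,q)\leqslant6w(r+1).
\end{equation}
The first coordinates of $F(p)$ and $F(q)$ are within $3C_1w$ of $w(x)f_x$ and $w(y)f_y$, respectively. As $f_x$ and $f_y$ have equal norms,
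\[
\|w(x)f_x-w(y)f_y\|^2\geqslant w(x)w(y)\|f_x-f_y\|^2\geqslant\tfrac c2w^2\rho(r)^2.
\]
Put $c_1=\sqrt{c/2}$ and choose $r_0\geqslant1$ with $c_1\rho(r_0)\geqslant12C_1$. For $r\geqslant r_0$, concavity and \eqref{eq:distance} give
\[
\sqrt{K(p,q)}\geqslant\tfrac{c_1}2w\rho(r)\geqslant\tfrac{c_1}{24}\rho(12wr)\geqslant\tfrac{c_1}{24}\rho(d'(p,q)).
\]

For $r<r_0$ we claim that $t:=\sqrt{K(p,q)}\geqslant\frac17\min\{d'(p,q),w\}$. By admissibility, $t^2\geqslant\|a_p-a_q\|^2+\|b_p-b_q\|^2$. We have $a_p(x)\geqslant w/2$, so the claim holds if $a_q(x)=0$. Otherwise $p$ and $q$ lie on edges $e,e'$ at $x$, at $i\leqslant\ell_e/2$ and $j$ steps from $x$, and
\[
t\geqslant|a_p(x)-a_q(x)|=w\,|i/\ell_e-j/\ell_{e'}|.
\]
If we can take $e=e'$, this gives $t\geqslant|i-j|/3\geqslant d'(p,q)/3$. If not, then $t\geqslant\|b_p\|=i$ and $t\geqslant j/3-i$, so $d'(p,q)\leqslant i+j\leqslant7t$. This proves the claim. By \eqref{eq:distance} we conclude that $t\geqslant\rho(d'(p,q))/(42(r_0+1))$. None of the constants in these bounds depends on $R$.
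\end{proof}

\begin{Thm}\label{thm:H}
If $\mc L(\mc X)$ has compression $\rho$, then subdividing edges with $o(|X_n|)$ new vertices gives a sequence that embeds asymptotically with compression $\rho$.
\end{Thm}
\begin{proof}
Take $M_R\geqslant1$ from Lemma \ref{lem:stretch} for the constants $c,C+1$, and apply Lemma \ref{lem:transfer} with $\delta=1/(RM_R)$. For all large $n$ we obtain a subdivision with at most $|X_n|/R$ new vertices. It carries a kernel that is c.n.d.\ on sets of diameter at most $R$ and satisfies \eqref{eq:control} with constants independent of $R$. Now let $R=R_n$ tend to infinity sufficiently slowly.
\end{proof}

\subsection{Property (T) for expanders}
Winkel observed that on an expander a vector of low energy cannot concentrate on a sparse set, in any representation \cite[Proposition 3.1]{Winkel}; this is also used in \cite{AD}. We need a version that loses nothing in the constant. It follows from the classical ground state transform.

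\begin{Lemma}\label{lem:sparse}
Suppose that the $X_n$ are connected and $\lambda_1(X_n)\geqslant\lambda$ for all $n$. If $A\subset X$ satisfies $|A\cap X_n|\leqslant\eps|X_n|$ for all $n$, then $1_A\Delta1_A\geqslant(1-\eps)\lambda1_A$ in every representation of $\C[X]$.
\end{Lemma}
\begin{proof}
For $f$ supported in $A\cap X_n$, the Cauchy--Schwarz inequality gives
\[
\ip{\Delta f,f}\geqslant\lambda\Bigl(\|f\|^2-\frac{|\sum f|^2}{|X_n|}\Bigr)\geqslant(1-\eps)\lambda\|f\|^2.
\]
On each component of the graph induced on $A$, choose a strictly positive Perron--Frobenius eigenfunction for the least eigenvalue of $1_A\Delta1_A$. Together these give functions $\phi>0$ and $t\geqslant(1-\eps)\lambda$ on $A$ with
\[
\sum_{xy,\ y\in A}\frac{\phi(y)}{\phi(x)}=\deg(x)-t(x)\leqslant D\qquad(x\in A),
\]
where loops are not counted. In particular, the ratios of $\phi$ along edges are uniformly bounded. So we can define $b_s\in\C[X]$ by
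\[
(b_sf)(x)=\sqrt{\phi(xs)/\phi(x)}\,f(x)-\sqrt{\phi(x)/\phi(xs)}\,f(xs)
\]
if $x,xs\in A$, and by $0$ otherwise. Expanding the squares gives $1_A\Delta1_A=t1_A+\sum_sb_s^*b_s$. This is an identity in $\C[X]$, so it holds in every representation.
\end{proof}

\begin{Lemma}\label{lem:split}
Let $\pi$ be a representation of $\C[X]$ on $H$, and let $\nu=\tau_*\mu_\omega$. There is an invariant orthogonal decomposition $H=H_a\oplus H_s$ such that:
\begin{enumerate}
\item the spectrum of $\pi(\Delta)$ on $H_a$ is contained in $\Spec_\nu$;
\item for $\xi\in H_s$ and $\eps>0$ there is $A\subset X$ with $\mu_\omega(\overline A)<\eps$ and $\|\xi-\pi(1_A)\xi\|<\eps$.
\end{enumerate}
\end{Lemma}
\begin{proof}
Each vector defines a Radon measure on $\beta X$. Let $H_a$ and $H_s$ consist of the vectors whose measures are absolutely continuous and singular with respect to $\mu_\omega$. These are complementary closed subspaces. They are invariant, because $\C[X]$ is generated by $\ell^\infty(X)$ and partial translations, and the latter preserve $\mu_\omega$. The representation of $C_c(\mc G)$ on $H_a$ is $\nu$-normal, which gives (i). Part (ii) follows from regularity of the measures, since clopen sets form a basis of $\beta X$.
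\end{proof}

\begin{Thm}\label{thm:gap}
Suppose the $X_n$ are connected. Put $\lambda=\inf_n\lambda_1(X_n)$ and $\kappa=\inf_{\nu\in\mc L(\mc X)}\kappa(\nu)$. Then $\gap(X)=\min\{\lambda,\kappa\}$.
\end{Thm}
\begin{proof}
The representations on $\ell^2(X_n)$ show that $\gap(X)\leqslant\lambda$. The proof of Proposition \ref{prop:necessary}(iii) shows that $\gap(X)\leqslant\kappa$.

Conversely, let $t\in\Spec_{\max}\setminus\{0\}$. Extend evaluation at $t$ from $C^*(1,\Delta)$ to a pure state. This gives an irreducible representation $\pi$ and a unit vector $\xi$ with $\pi(\Delta)\xi=t\xi$. For $J\subset\mathbb N$, the indicator of $\bigcup_{n\in J}X_n$ is central and so acts as $0$ or $1$. The sets $J$ for which it acts as $1$ form an ultrafilter $\omega$.

If $\omega$ is principal, then $\pi$ factors through the matrix algebra of one $X_n$, and $t\geqslant\lambda$. Otherwise apply Lemma \ref{lem:split}. By irreducibility, $H=H_a$ or $H=H_s$. In the first case $t\geqslant\kappa$. In the second, take $A$ as in Lemma \ref{lem:split}(ii). The set of $n$ with $|A\cap X_n|>\eps|X_n|$ is not in $\omega$, so we can remove these parts of $A$ without changing $\pi(1_A)$. Lemma \ref{lem:sparse} yields
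\[
\ip{\pi(\Delta)\pi(1_A)\xi,\pi(1_A)\xi}\geqslant(1-\eps)\lambda\|\pi(1_A)\xi\|^2.
\]
Letting $\eps\to0$ gives $t\geqslant\lambda$.
\end{proof}

An ergodic measured groupoid has \emph{property (T)} if every measurable unitary representation with a sequence of unit sections that is asymptotically invariant in measure has an invariant unit section \cite{Ana}. See \cite{GJM} for this notion in the setting of unimodular random graphs.

\begin{Cor}\label{cor:measuredT}
Let the $X_n$ be connected and converge to $\nu$. Then $X$ has geometric property (T) if and only if $\inf_n\lambda_1(X_n)>0$ and $(\mc G,\nu)$ has property (T).
\end{Cor}
\begin{proof}
We may assume $\lambda_1(X_n)\geqslant\lambda>0$, and must show that property (T) is then equivalent to $\kappa(\nu)>0$. The Poincar\'e inequality $\lambda\operatorname{Var}(u)\leqslant\ip{\Delta u,u}$ passes to the limit for $u\in C(\Omega)$, and extends to $L^2(\Omega,\nu)$ by density. In particular $\nu$ is ergodic.

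If $\kappa(\nu)>0$, asymptotically invariant unit sections have a non-zero projection to $\ker\Delta$. This projection is an invariant section, and its pointwise norm is constant by ergodicity.

If $\kappa(\nu)=0$, choose a representation in which the spectrum of $\Delta$ accumulates at $0$. The subbundle spanned by invariant sections is a multiple of the trivial representation, so it contributes no spectrum in $(0,\lambda)$. Its orthogonal complement thus has no non-zero invariant section, but has sections $\xi_j$ of $L^2$-norm one with $\ip{\Delta\xi_j,\xi_j}\to0$. Their pointwise norms $u_j$ satisfy $\ip{\Delta u_j,u_j}\leqslant\ip{\Delta\xi_j,\xi_j}$, so $u_j\to1$ in $L^2$. Normalising $\xi_j$ pointwise shows that property (T) fails.
\end{proof}

\subsection{Rewiring to property (T)}
The next lemma confines all spectrum not accounted for by the limits to a negligible set. We write $\Delta_n$ for the Laplacian of $X_n$.

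\begin{Lemma}\label{lem:localise}
Let $q\colon[0,2D]\to\mathbb R$ be continuous and non-negative on $\Spec_\nu$ for every $\nu\in\mc L(\mc X)$. Put $M=\|q\|_\infty$. There are negligible sets $B_n$ and numbers $\eps_n\to0$ such that
\[
q(\Delta_n)\geqslant-M1_{B_n}-\eps_n\quad\text{on }\ell^2(X_n).
\]
\end{Lemma}
\begin{proof}
Fix $\delta>0$, and let $\mc F_n$ be the compact convex set of functions $g\colon X_n\to[0,1]$ with mean at most $\delta$. We claim that for large $n$ some $g\in\mc F_n$ satisfies $q(\Delta_n)+Mg\geqslant-\delta$. If not, the minimax theorem gives, for infinitely many $n$, a state $\varphi_n$ on the matrix algebra of $X_n$ with
\[
\varphi_n(q(\Delta_n))+M\varphi_n(g)<-\delta\quad\text{for all }g\in\mc F_n.
\]
Let $\omega$ be a non-principal ultrafilter containing this set of indices. Then $\varphi=\lim_\omega\varphi_n$ is a state on the norm closure of $\C[X]$ in $\mc B(\ell^2X)$. Split its GNS vector as $\xi_a+\xi_s$ by Lemma \ref{lem:split}. Part (i) of that lemma gives $\varphi(q(\Delta))\geqslant-M\|\xi_s\|^2$. For $\eps<\delta$, part (ii) gives a set $A$ with $\varphi(1_A)\geqslant\|\xi_s\|^2-\eps^2$ and $1_{A\cap X_n}\in\mc F_n$ for $\omega$-almost all $n$. Hence $-\delta\geqslant-M\eps^2$, which is false for small $\eps$.

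For $g$ as in the claim, the set $B=\{g>\sqrt\delta\}$ has at most $\sqrt\delta|X_n|$ elements, and $g\leqslant1_B+\sqrt\delta$. Now let $\delta$ tend to zero slowly.
\end{proof}

Next we decompose the graphs into expanders. The method of improving sets by a Markov operator and removing them greedily is Kun's \cite{Kun}. It was extended to general graph sequences in \cite{AD}, where the following is proved with arbitrary rewirings in place of deletions. We give a short proof from Lemma \ref{lem:localise}, ending with a standard pruning step (compare \cite{SW}). Below, $\partial A$ is the edge boundary of $A$ in $X_n$, and $e(A,A')$ counts the edges between two disjoint sets.

\begin{Prop}\label{prop:decompose}
Let $0<\kappa\leqslant2D$, and suppose $\kappa(\nu)\geqslant\kappa$ for all $\nu\in\mc L(\mc X)$. Then one can delete $o(|X_n|)$ vertices and edges so that every remaining component has $\lambda_1\geqslant\lambda_0:=(\kappa/800)^2/(2D)$.
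\end{Prop}
\begin{proof}
Put $h=\kappa/400$ and fix $\eps>0$. It suffices to use $O(\eps)|X_n|$ deletions for large $n$, with an implied constant depending only on $D$ and $\kappa$.

\emph{Step 1: improving a set.} Let $p(t)=1-t/(2D)$ and $N=D/\eps^2$. Choose $j\geqslant1$ with $Np(\kappa)^{2j}\leqslant1/\kappa$. The polynomial
\[
q(t)=2t/\kappa-(1-p(t)^j)^2-Ntp(t)^{2j}
\]
is non-negative on $\{0\}\cup[\kappa,2D]$. For large $n$, Lemma \ref{lem:localise} provides a set $B$ with $|B|\leqslant\eps|X_n|$ such that $\ip{q(\Delta)1_A,1_A}\geqslant-|A|/200$ for all $A\subset X_n\setminus B$. If also $|\partial A|\leqslant h|A|$, then $f=p(\Delta)^j1_A$ satisfies
\[
\|f-1_A\|^2+N\ip{\Delta f,f}\leqslant2|\partial A|/\kappa+|A|/200\leqslant|A|/100.
\]
For $t\in[\frac13,\frac23]$, the set $A^t=\{f>t\}$ therefore has $|A^t\triangle A|\leqslant9|A|/100$. At most $2D|A|$ edges meet $A^{1/3}$, so the co-area formula and the Cauchy--Schwarz inequality give
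\[
\int_{1/3}^{2/3}|\partial A^t|\,dt\leqslant(2D|A|)^{1/2}\ip{\Delta f,f}^{1/2}\leqslant\eps|A|/3.
\]
Thus there is a set $A'$ with $|A'\triangle A|\leqslant|A|/10$ and $|\partial A'|\leqslant\eps|A|$.

\emph{Step 2: a partition.} Start with $U_1=X_n\setminus B$. As long as $U_i$ contains a non-empty set $A$ with $|\partial A|\leqslant h|A|$, choose such a set $A_i$ of least size. Put $V_i=A_i'\cap U_i$ and $U_{i+1}=U_i\setminus V_i$. Then $\frac9{10}|A_i|\leqslant|V_i|\leqslant\frac{11}{10}|A_i|$. The process ends with a partition of $X_n$ into $B$, the sets $V_i$, and a remainder $U$. Every edge between different parts belongs to $\partial B$ or to some $\partial A_i'$. The number $b$ of these edges is thus at most $(D+2)\eps|X_n|$. Since the process stopped, $h|U|\leqslant|\partial U|\leqslant b$. Delete $B$, $U$ and these $b$ edges.

\emph{Step 3: pruning.} Let $V=V_i$. By minimality of $A_i$, every $T\subset V$ with $|T|\leqslant\frac34|V|$ has $|\partial T|\geqslant h|T|$. Choose $W\subset V$ of largest size subject to
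\[
|W|\leqslant\tfrac34|V|,\qquad e(W,V\setminus W)\leqslant\tfrac h2|W|.
\]
Then $h|W|\leqslant|\partial W|\leqslant\frac h2|W|+|\partial V|$, so $|W|\leqslant2|\partial V|/h$. If $|W|>|V|/2$, delete $V$; otherwise delete $W$. Altogether this removes at most $8b/h$ vertices.

In the second case, let $T\subset V\setminus W$ be non-empty with $|T|\leqslant|V\setminus W|/2$. Then $|W\cup T|\leqslant\frac34|V|$, and maximality of $W$ forces $e(T,V\setminus(W\cup T))>\frac h2|T|$. So $V\setminus W$ has Cheeger constant at least $h/2$. Cheeger's inequality \cite{HLW} gives $\lambda_1\geqslant(h/2)^2/(2D)$.
\end{proof}

\begin{Thm}\label{thm:T}
Suppose $\kappa^*=\kappa^*(\mc X)>0$.
\begin{enumerate}
\item Deleting $o(|X_n|)$ vertices and edges gives a sequence with geometric property (T).
\item Adding $o(|X_n|)$ further edges gives a sequence $\mc X''$ with geometric property (T) and $\gap_\partial(X'')=\kappa^*$. All components of $X''_n$ have $\lambda_1\geqslant\kappa^*-o(1)$, and the degrees are bounded in terms of $D$.
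\end{enumerate}
\end{Thm}
\begin{proof}
If $\kappa^*=\infty$, all limits are one-vertex graphs, and we delete all non-loop edges. So assume $\kappa^*\leqslant2D$.

For (i), let $\mc X'$ be given by Proposition \ref{prop:decompose} with $\kappa=\kappa^*$. Write $\mc K=\mc K(\mc X)$, and choose a compatible metric with convex balls on the space of probability measures on $\Omega$. We claim that for each $\delta>0$ the components $Y$ of $X'_n$ with $\dist(\nu_Y,\mc K)\geqslant\delta$ cover a negligible set.

By compactness, the measures at distance at least $\delta$ from $\mc K$ are covered by finitely many closed balls disjoint from $\mc K$. If the claim fails, there are such a ball $Q$ and $\gamma>0$ for which, along a subsequence, the union $Z_n$ of the components with $\nu_Y\in Q$ has at least $\gamma|X'_n|$ vertices. Then $\nu_{Z_n}\in Q$ by convexity, and $\nu_{Z_n}\leqslant\gamma^{-1}\nu_{X'_n}$. Passing to a limit gives an invariant measure $\nu'\in Q$ with $\nu'\leqslant\gamma^{-1}\nu$ for some $\nu\in\mc L(\mc X)$. This contradicts $Q\cap\mc K=\varnothing$.

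Let $\delta$ tend to zero slowly and delete these components as well. List the remaining components, in order of $n$, as a graph sequence $\mc Y=\{Y_i\}$. It has the same space of graphs as the rewiring just constructed. Moreover $\mc L(\mc Y)\subset\mc K$ and $\lambda_1(Y_i)\geqslant\lambda_0$. By Theorem \ref{thm:gap}, this space has gap at least $\min\{\lambda_0,\kappa^*\}=\lambda_0$.

For (ii), define a continuous function $q$ by $q(t)=\min\{t-\kappa^*,0\}$ for $t\geqslant\lambda_0$, by $q(0)=0$, and linearly in between. It vanishes on $\{0\}\cup[\kappa^*,2D]$ and has $\|q\|_\infty\leqslant\kappa^*$. Lemma \ref{lem:localise}, applied to $\mc Y$, gives sets $B_i\subset Y_i$ of density $\beta_i\to0$ and numbers $\eps_i\to0$. For $f\in\ell^2(Y_i)$ of mean zero we obtain
\begin{equation}\label{eq:defect}
\ip{\Delta f,f}\geqslant\kappa^*\|f\|^2+\ip{q(\Delta)f,f}\geqslant(\kappa^*-\eps_i)\|f\|^2-\kappa^*\|1_{B_i}f\|^2.
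\end{equation}
If $B_i\neq\varnothing$, choose $B_i\subset W_i\subset Y_i$ with $|W_i|=\lceil\sqrt{\beta_i}\,|Y_i|\rceil\leqslant2\sqrt{\beta_i}\,|Y_i|$. On $W_i$, add the edges of a connected graph with $\lambda_1\geqslant2\kappa^*$ and degree bounded in terms of $D$. Such a graph is obtained from a bounded degree expander on $|W_i|$ vertices by repeating each edge a bounded number of times. Let $\Delta_{W_i}$ be its Laplacian, and let $\bar f$ be the mean of $f$ over $W_i$. Since $|\bar f|^2\leqslant\|f\|^2/|W_i|$,
\[
\kappa^*\|1_{B_i}f\|^2\leqslant2\kappa^*\|1_{W_i}(f-\bar f)\|^2+2\kappa^*|B_i||\bar f|^2\leqslant\ip{\Delta_{W_i}f,f}+2\kappa^*\sqrt{\beta_i}\,\|f\|^2.
\]
By \eqref{eq:defect}, the enlarged graph $Y''_i$ has $\lambda_1(Y''_i)\geqslant\kappa^*-\eps_i-2\kappa^*\sqrt{\beta_i}$.

We added $o(|Y_i|)$ edges to $Y_i$. Hence we have constructed a rewiring $\mc X''$ of $\mc X$, and $\mc L(\{Y''_i\})=\mc L(\mc Y)\subset\mc K$. By Theorem \ref{thm:gap}, $X''$ has geometric property (T), and its tails satisfy
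\[
\liminf_{j\to\infty}\ \gap\Bigl(\bigsqcup_{i\geqslant j}Y''_i\Bigr)\geqslant\kappa^*.
\]
A boundary representation factors through the algebra of every tail, so $\gap_\partial(X'')\geqslant\kappa^*$. The reverse inequality is Proposition \ref{prop:necessary}(iii).
\end{proof}

\subsection{Sofic approximations and an example}
Theorem \ref{thm:intro} now follows from Proposition \ref{prop:necessary} and Theorems \ref{thm:A}, \ref{thm:H} and \ref{thm:T}. Corollary \ref{cor:intro} follows by Example \ref{ex:sofic}, since a rewiring has the same limit as the original sequence. In particular, the equivariant Hilbert space compression of $\Gamma$ \cite{GK} can be read off from the rewirings of any one sofic approximation.

Subdivision preserves connectedness. If the labels act by permutations, they still do so once the missing loops are added at the new vertices. So every finitely generated sofic a-T-menable group has a connected, asymptotically embeddable sofic approximation by permutations.

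The uniformity in Theorem \ref{thm:intro} cannot be dropped from any of its parts.

\begin{Ex}
Let $W_k$ be Cayley graphs of finite quotients of the free group $F_2$ which form an expander and have girth tending to infinity. Disjoint unions of copies of these graphs, in suitable proportions, give a sequence $\mc X$ converging to $\nu=\sum_{k\geqslant1}2^{-k}\nu_{W_k}$. The measured groupoid $(\mc G,\nu)$ is a bundle of finite groups. It is thus amenable and a-T-menable, and $\kappa(\nu)=\inf_k\lambda_1(W_k)>0$.

Nevertheless, no rewiring of $\mc X$ has any of the three coarse properties. Uniform amenability of $\nu$, or any compression function for it, would give a coarse embedding of the expander $\{W_k\}$ into Hilbert space. Moreover $\mc K(\mc X)$ contains every $\nu_{W_k}$, hence also the point mass at the Cayley graph of $F_2$. Therefore $\kappa^*(\mc X)=0$.
\end{Ex}

\section{Concluding remarks and further questions}

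Theorem \ref{thm:intro} settles the rewiring problem for the three properties considered in \cite{AFS}. We close with three refinements that our methods do not decide.

The kernels of Theorem \ref{thm:H} are conditionally negative definite only locally. This is unavoidable for a prescribed approximation, since a rewiring of an expander never embeds coarsely into Hilbert space. One may, however, change the approximation altogether. For free groups this yields a true coarse embedding \cite{AGS}.

\begin{Qu}
Does every finitely generated sofic a-T-menable group have a sofic approximation that embeds coarsely into Hilbert space?
\end{Qu}

Property A and geometric property (T) can both be reached by passing to subgraphs, whereas Lemma \ref{lem:stretch} creates new vertices.

\begin{Qu}
Can subdivision be replaced by deletion in Theorem \ref{thm:H}?
\end{Qu}

Finally, deletion alone gives us only the gap $\lambda_0$, which has order $(\kappa^*)^2/D$. The optimal gap in Theorem \ref{thm:T}(ii) uses a bounded number of extra labels on a negligible set.

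\begin{Qu}
For a sofic approximation of a Kazhdan group $\Gamma=\ip S$, can the gap $\kappa(\Gamma,S)$ be attained by a rewiring that uses only the labels in $S$?
\end{Qu}

\begin{thebibliography}{MOSS15}

\bibitem[AL07]{AL} D.~Aldous and R.~Lyons, \emph{Processes on unimodular random networks}, Electron. J. Probab. 12 (2007).

\bibitem[AB21]{AB} V.~Alekseev and L.~Biz, \emph{Sofic boundaries and a-T-menability}, arXiv:2112.14760.

\bibitem[AD25]{AD} V.~Alekseev and S.~Drigalla, \emph{Geometric property (T) for box spaces and sofic approximations}, arXiv:2511.16515.

\bibitem[AF19]{AFS} V.~Alekseev and M.~Finn-Sell, \emph{Sofic boundaries of groups and coarse geometry of sofic approximations}, Groups Geom. Dyn. 13 (2019); arXiv:1608.02242.

\bibitem[Ana05]{Ana} C.~Anantharaman-Delaroche, \emph{Cohomology of property T groupoids and applications}, Ergodic Theory Dynam. Systems 25 (2005).

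\bibitem[AG\v S12]{AGS} G.~Arzhantseva, E.~Guentner and J.~\v Spakula, \emph{Coarse non-amenability and coarse embeddings}, Geom. Funct. Anal. 22 (2012).

\bibitem[Ele20]{Elek} G.~Elek, \emph{Uniform hyperfiniteness}, arXiv:2008.10595.

\bibitem[GJM25]{GJM} \L.~Grabowski, H.~Jard\'on-S\'anchez and S.~Mellick, \emph{Unimodular random graphs with Property (T) have cost one}, arXiv:2506.19454.

\bibitem[GK04]{GK} E.~Guentner and J.~Kaminker, \emph{Exactness and uniform embeddability of discrete groups}, J. London Math. Soc. 70 (2004).

\bibitem[HLW06]{HLW} S.~Hoory, N.~Linial and A.~Wigderson, \emph{Expander graphs and their applications}, Bull. Amer. Math. Soc. 43 (2006).

\bibitem[Kai17]{Kaiser} T.~Kaiser, \emph{Combinatorial cost: a coarse setting}, arXiv:1711.00413.

\bibitem[Kun16]{Kun} G.~Kun, \emph{On sofic approximations of Property (T) groups}, arXiv:1606.04471.

\bibitem[MOSS15]{MOSS} M.~Mimura, N.~Ozawa, H.~Sako and Y.~Suzuki, \emph{Group approximation in Cayley topology and coarse geometry, Part III: Geometric property (T)}, Algebr. Geom. Topol. 15 (2015); arXiv:1402.5105.

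\bibitem[Ren87]{Renault} J.~Renault, \emph{Repr\'esentation des produits crois\'es d'alg\`ebres de groupo\"ides}, J. Operator Theory 18 (1987).

\bibitem[Roe03]{Roe} J.~Roe, \emph{Lectures on coarse geometry}, University Lecture Series 31, Amer. Math. Soc., 2003.

\bibitem[SW19]{SW} T.~Saranurak and D.~Wang, \emph{Expander decomposition and pruning: faster, stronger, and simpler}, Proceedings of SODA 2019.

\bibitem[STY02]{STY} G.~Skandalis, J.-L.~Tu and G.~Yu, \emph{The coarse Baum--Connes conjecture and groupoids}, Topology 41 (2002).

\bibitem[Val84]{Valette} A.~Valette, \emph{Minimal projections, integrable representations and property (T)}, Arch. Math. 43 (1984).

\bibitem[Wil15]{Willett} R.~Willett, \emph{Random graphs, weak coarse embeddings, and higher index theory}, J. Topol. Anal. 7 (2015).

\bibitem[WY14]{WY} R.~Willett and G.~Yu, \emph{Geometric property (T)}, Chinese Ann. Math. Ser. B 35 (2014); arXiv:1311.6197.

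\bibitem[Win]{Winkel} J.~Winkel, \emph{Cycles in graphs with geometric property (T)}, Groups Geom. Dyn.

\end{thebibliography}

\end{document}
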